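\documentclass[aps,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Masses of Bottom-Charm Tetraquarks\\
without the Compact Diquark Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy-quark--diquark symmetry places the lightest $bc\bar u\bar d$ tetraquarks
about 100~MeV above their strong-decay thresholds, while lattice QCD
calculations put them between 0 and about 40~MeV below.
We bound their masses using the coupled-channel Born-Oppenheimer Hamiltonian,
with the heavy-meson hyperfine splittings included to all orders
and with no assumption about the shapes of the potentials.
The inputs are the measured $T_{cc}$ mass and an upper limit on the $T_{bb}$
binding energy, taken here to be 100~MeV.
If only the good-diquark channel can bind by itself, the $0^+$ and $1^+$ states
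are bound by at most 20~MeV and 22~MeV, even with tensor forces and
spin-independent $1/m_Q$ corrections.
For central potentials with the signs found in lattice QCD, the limits drop
to 0.73~MeV and 12.7~MeV, so the masses of bound states must be
$7146.4\pm0.4$~MeV and $7185.7\pm6.4$~MeV.
If these potentials are local and a state is not bound,
we obtain a lower limit on the magnitude of the scattering length.
If the color-sextet potential vanishes, the $1^+$ state must be bound.
\end{abstract}

\maketitle

\section{Introduction}

Whether a tetraquark with two heavy quarks is stable under the strong
interactions depends on the masses of those quarks.
Two of the three isoscalar cases are settled.
The $cc\bar u\bar d$ tetraquark $T_{cc}$ was discovered by LHCb just below the
$DD^*$ threshold \cite{LHCb}.
The $bb\bar u\bar d$ tetraquark $T_{bb}$ is deeply bound in lattice QCD.
Recent results for its binding energy are $76\pm23$~MeV \cite{HM} and
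$116^{+36}_{-30}$~MeV \cite{TMP}.
The open case is the $bc\bar u\bar d$ tetraquark $T_{bc}$,
whose lowest states have $J^P=0^+$ and $1^+$.

Eichten and Quigg predicted the masses of doubly heavy tetraquarks from
heavy-quark--diquark symmetry \cite{EQ}.
Braaten, He, and Mohapatra (BHM) refined that analysis and supplied error bars
\cite{BHM}. Their $T_{bc}$ masses are $7248\pm37$~MeV and $7282\pm28$~MeV,
about 100~MeV above the $BD$ and $B^*D$ thresholds.
(We omit bars on mesons.)
Those errors do not cover the assumption that the heavy quarks form a compact
color-antitriplet diquark, which BHM themselves questioned for charm.
Their $T_{cc}$ mass turned out to be too high by 72~MeV.

Later calculations disagree with each other.
Using lattice QCD, Padmanath, Radhakrishnan, and Mathur obtained binding energies of
$39^{+6+18}_{-4-8}$~MeV for $0^+$ and $43^{+7+24}_{-6-14}$~MeV for $1^+$ \cite{PRM}.
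Alexandrou {\it et al.}\ instead found bound or virtual states within a few MeV
of the thresholds \cite{Alex}, and reanalyses of their energy levels also give
shallow states \cite{Abol,Shi}.
Brambilla {\it et al.}\ tuned a model for the Born-Oppenheimer potential to the
$T_{cc}$ and obtained 24~MeV for both states, neglecting hyperfine splittings
\cite{BMSV}.
Bicudo, Scheunert, and Wagner showed how to include those splittings through
coupled channels \cite{BSW}. Their Hamiltonian has been applied to the $T_{bc}$
with one parametrization of the lattice potentials \cite{HMW}.

Dependence on a parametrization can be avoided by using inequalities.
Bertlmann and Martin \cite{BM} and Nussinov \cite{Nuss} observed that a
flavor-independent potential makes the Hamiltonian for unequal masses the
average of two Hamiltonians for equal masses.
The idea has been applied to $bc$ mesons and baryons \cite{Bagan}.
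Without hyperfine splittings, it would limit the $T_{bc}$ binding energy to
about half that of the $T_{bb}$, or roughly 50~MeV.
With them it does not apply, because the $bc$ spin channels differ from those
allowed for identical quarks.

In this paper, we derive inequalities that include the hyperfine splittings to
all orders. They need neither a compact diquark nor a model for the potentials.
In Section~\ref{sec:H}, we specify the Hamiltonian.
In Section~\ref{sec:upper}, we derive upper limits on the $T_{bc}$ binding
energies. In Section~\ref{sec:lower}, we derive limits in the opposite direction.
In Section~\ref{sec:disc}, we compare with previous predictions and describe
what remains open.

\section{Pairs of Heavy Mesons}
\label{sec:H}

In this section, we write down the Hamiltonian for isoscalar states with
positive parity, and we introduce the functions in which our bounds are expressed.

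\subsection{Hamiltonian}

We denote the heavy-quark spins by $\bm S_i$, the light spins of the two mesons
by $\bm j_i$, and their sums by $\bm S$ and $\bm j$.
The orbital angular momentum $L$ is even. The Hamiltonian is
\begin{equation}
H = h + \Delta_{Q_1}\bm S_1\cdot\bm j_1+\Delta_{Q_2}\bm S_2\cdot\bm j_2+\epsilon,
\qquad h=\frac{p^2}{2\mu}+V .
\label{H}
\end{equation}
The constant $\epsilon$ puts the lowest threshold with the given $J^P$ at zero energy.
The interaction $V$ is independent of the heavy spins, so it conserves
$\bm k=\bm L+\bm j$. We write $h_k$ for the block of $h$ with quantum number $k$.
The $k=0$ block is the S-wave with $j=0$. At short distances, it is a good light
antidiquark bound to an antitriplet heavy pair.
The $k=1$ block has $j=1$ and $L=0,2$, and at short distances its heavy pair is
a color sextet.

We consider two classes of interactions:
\begin{itemize}
\item
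{\bf Class I.} The interaction may be nonlocal, may include tensor forces, and
may have arbitrary terms of first order in $1/m_{Q_1}$ and $1/m_{Q_2}$.
We assume only that $h_1\ge0$ and $h_2\ge0$ for each heavy flavor.
This means that these blocks have no bound states of their own.
\item
{\bf Class II.} The interaction is central and independent of the heavy flavors.
It equals $V_0\le0$ for $j=0$ and $V_1\ge0$ for $j=1$. It may be nonlocal.
\end{itemize}
Class II contains the Hamiltonian of Ref.~\cite{BSW}.
Its signs are those found for the static potentials in lattice QCD \cite{BSW,DOS}.
In Class I, a term proportional to $1/m_{Q_1}-1/m_{Q_2}$ is odd under exchange of
the mesons. It therefore changes $j$ and does not contribute for $k=0,1$. Thus
\begin{equation}
h_k^{bc}=\tfrac12\big(h_k^{cc}+h_k^{bb}\big),\qquad k=0,1 .
\label{avg}
\end{equation}

We use isospin-averaged meson masses \cite{PDG}.
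The hyperfine splittings are $\Delta_c=141.3$~MeV and $\Delta_b=45.2$~MeV.
The $BD$ and $B^*D$ thresholds are 7146.8~MeV and 7192.0~MeV.
The kinetic masses are the spin averages $m_c=1973.2$~MeV and $m_b=5313.5$~MeV,
and we define $m=2m_bm_c/(m_b+m_c)=2877.7$~MeV.
The $T_{cc}$ binding energy is $\cB_{cc}=1.06$~MeV.

Let $H_c$ and $H_b$ be the Hamiltonians for $cc$ and $bb$ with $J^P=1^+$,
and let $H_J$ be that for $bc$ with spin $J=0,1$.
Since $T_{cc}$ and $T_{bb}$ are ground states,
\begin{equation}
H_Q+\cB_{QQ}\ge0,\qquad Q=c,b .
\label{input}
\end{equation}
Here $\cB_{bb}$ can be any upper limit on the $T_{bb}$ binding energy.
We denote the $T_{bc}$ binding energies by $\cB_J$.
We abbreviate $\langle\psi|X|\psi\rangle$ by $X[\psi]$.

\subsection{Threshold Matrices}

An S-wave state is $\psi=(f,\bm g)$, where $f$ has $k=0$ and $\bm g$ has $k=1$.
For identical quarks, $f$ has $S=1$ and $g$ has $S=0$.
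For $bc$ with $J=0$, $f$ has $S=0$ and $g$ has $S=1$.
For $bc$ with $J=1$, $f$ has $S=1$ and $\bm g$ has two components with $S=0$ and 1.
The last three terms in Eq.~\eqref{H} form a matrix $M$.
Its eigenvalues $E_i$ are the thresholds and its eigenvectors are the standard
recoupling coefficients in Table~\ref{tab:M}.
We write $w_i$ for the square of the first component of an eigenvector,
so $\epsilon=\sum_iw_iE_i$.
The block of $M$ that acts on $\bm g$ is $M'$.
Its eigenvalues $\omega_n$ are 46.6~MeV for $J=0$, and 30.2 and 112.6~MeV for $J=1$.

\begin{table}[t]
\begin{tabular}{c|ccc}
system & ~channel~ & $E_i$ & eigenvector\\ \hline
$QQ$, $1^+$ & $DD^*$ or $BB^*$ & 0 & $(1,1)/\sqrt2$\\
 & ~$D^*D^*$ or $B^*B^*$~ & $\Delta_Q$ & $(1,-1)/\sqrt2$\\ \hline
$bc$, $0^+$ & $BD$ & 0 & $(1,\sqrt3)/2$\\
 & $B^*D^*$ & ~$\Delta_c+\Delta_b$~ & $(\sqrt3,-1)/2$\\ \hline
$bc$, $1^+$ & $B^*D$ & 0 & $(1,1,\sqrt2)/2$\\
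 & $BD^*$ & $\Delta_c-\Delta_b$ & $(1,1,-\sqrt2)/2$\\
 & $B^*D^*$ & $\Delta_c$ & $(1,-1,0)/\sqrt2$
\end{tabular}
\caption{Eigenvalues and eigenvectors of the S-wave threshold matrices $M$.}
\label{tab:M}
\end{table}

Completing the square in $\bm g$ gives, for $z>0$,
\begin{equation}
(z+M)[\psi]=u(z)\,|f|^2+(z+M')[\bm g-f\bm\gamma],
\qquad \frac1{u(z)}=\sum_i\frac{w_i}{z+E_i}.
\label{square}
\end{equation}
The vector $\bm\gamma(z)$ is given by $(1,\bm\gamma)=u\,(z+M)^{-1}(1,\bm0)$.
Taking its norm shows that $du/dz=1+\gamma^2$. Explicitly,
\begin{subequations}
\begin{eqnarray}
u_Q(z)&=&\frac{2z(z+\Delta_Q)}{2z+\Delta_Q},\qquad
\gamma_Q(z)=\frac{\Delta_Q}{2z+\Delta_Q},\\
\frac4{u_0(z)}&=&\frac1z+\frac3{z+\Delta_c+\Delta_b},\\
\frac4{u_1(z)}&=&\frac1z+\frac1{z+\Delta_c-\Delta_b}+\frac2{z+\Delta_c}.
\end{eqnarray}
\end{subequations}
From now on, $\bm\gamma$ without a subscript refers to $bc$.
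We decompose $\bm g=t\bm\gamma+\bm g_\perp$ with $\bm\gamma\cdot\bm g_\perp=0$.

\section{Upper Limits on Binding Energies}
\label{sec:upper}

In this section, we convert an arbitrary $bc$ wavefunction into a $cc$
wavefunction and a $bb$ wavefunction.
We choose the conversion so that the unknown interactions either cancel or
enter with a known sign.
Eq.~\eqref{input} then gives $H_J+\cB\ge0$, and hence $\cB_J\le\cB$,
for an explicit $\cB$.

\subsection{General Interactions}
\label{sec:I}

For Class I, we will show that $\cB_J\le\cB$, where $\cB$ is the solution of
\begin{equation}
u_J(\cB)=\tfrac12\big[u_c(\cB_{cc})+u_b(\cB_{bb})\big].
\label{boundI}
\end{equation}
If the splittings vanish, $u(z)=z$ and this is the Bertlmann-Martin-Nussinov limit.
The derivation requires conditions that involve only the input masses.
With $\gamma=\gamma(\cB)$, $\gamma_Q=\gamma_Q(\cB_{QQ})$, and
$\lambda=(\Delta_c\gamma_c+\Delta_b\gamma_b)/(4\gamma^2)$, they are
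\begin{equation}
\gamma_c,\gamma_b\le\gamma,\qquad \lambda\le\cB+\omega_{\min},\qquad
\lambda\le\Lambda\equiv
\left[\frac{3/8}{\cB}+\frac{5/8}{\cB+\Delta_c-\Delta_b}\right]^{-1}.
\label{cond}
\end{equation}
The last condition is needed only for $J=1$.

A general $bc$ state is $\psi=(f,\bm g,q)$. Now $\bm g$ has both S-wave and D-wave
parts, and $q$ is the D-wave component with $k=2$ that is present for $J=1$.
We define $QQ$ states $\psi_Q=(f,\gamma_Qt,0)$ and the remainder
\begin{equation}
R=(H_J+\cB)[\psi]-\tfrac12\sum_Q(H_Q+\cB_{QQ})[\psi_Q].
\end{equation}
By Eq.~\eqref{input}, it suffices to show that $R\ge0$.
We split $R$ into three parts.

The first part consists of the terms with $h$.
By Eq.~\eqref{avg}, $h_0$ cancels. What remains is
\begin{equation}
\tfrac12\sum_Q(\gamma^2-\gamma_Q^2)\,h_1^{QQ}[t]
+h_1^{bc}[\bm g_\perp]+h_2^{bc}[q]\ \ge\ 0 .
\label{hterms}
\end{equation}

The second part consists of the other S-wave terms.
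We insert Eq.~\eqref{square} and use
$(\cB_{QQ}+\Delta_Q/2)\gamma_Q=\Delta_Q/2$.
The $|f|^2$ terms cancel by Eq.~\eqref{boundI}, leaving
\begin{equation}
(\cB+M')[(t-f)\bm\gamma+\bm g_\perp]-\lambda\gamma^2|t-f|^2
\ \ge\ (\cB+\omega_{\min}-\lambda)\,\gamma^2|t-f|^2\ \ge\ 0 .
\end{equation}

The third part consists of the other D-wave terms.
The D-wave in $\psi_Q$ has $S=0$, so the spin operators have zero expectation
value in it. This part is therefore the quadratic form of
$\cB+M_D-\lambda\,nn^T$, where $M_D$ is the D-wave threshold matrix for $bc$
and $n$ is the unit vector along $\bm\gamma$ in the $k=1$ subspace.
For $J=0$, the only D-wave channel is $B^*D^*$, and
$\cB+\Delta_c+\Delta_b>\lambda$.
For $J=1$, the form is nonnegative if $\lambda\,n^T(\cB+M_D)^{-1}n\le1$.
In the D-wave state with $S=k=J=1$, the projection theorem gives
$\langle\bm S\cdot\bm j\rangle=-\frac12\langle\bm S\cdot\bm k\rangle=\frac12$.
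The spins $\bm S$ and $\bm j$ are therefore coupled to 1 with probability $\frac14$.
By Table~\ref{tab:M}, the $B^*D$ probability in $n$ is at most
$\frac14+\frac12\cdot\frac14=\frac38$.
All other channels have $E_i\ge\Delta_c-\Delta_b$, so
$n^T(\cB+M_D)^{-1}n\le1/\Lambda$. This completes the proof that $R\ge0$.

\begin{table}[t]
\begin{tabular}{cc|ccc|cccc}
& & \multicolumn{3}{c|}{$J=0$} & \multicolumn{4}{c}{$J=1$}\\
~$\cB_{bb}$~ & $u_J$ & $\cB$ & $\gamma$ & $\lambda$ & $\cB$ & $\gamma$ & $\lambda$ & $\Lambda$\\ \hline
80 & ~49.86~ & ~15.30~ & ~1.30~ & ~22~ & ~17.02~ & ~1.12~ & ~30~ & ~36~\\
100 & 60.27 & 19.31 & 1.22 & 25 & 21.91 & 1.01 & 36 & 45\\
120 & 70.56 & 23.58 & 1.15 & 28 & & & &\\
167 & 94.50 & 34.8 & 0.992 & 37 & & & &
\end{tabular}
\caption{Solutions of Eq.~\eqref{boundI} that satisfy Eqs.~\eqref{cond}.
Energies are in MeV. In every row, $\gamma_c=0.985$ and $\gamma_b<0.23$.}
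\label{tab:I}
\end{table}

The solutions are listed in Table~\ref{tab:I}.
They cannot be improved within Class I. They are approached when $V$ acts only for
$k=0$ and is a very wide flat well whose depth, linear in $1/\mu$, is
$u_Q(\cB_{QQ})$ for $QQ$.

The proof has three extensions.
\begin{itemize}
\item
Since $|\psi_b|\le|\psi|$, raising $\cB_{bb}$ by $\delta$ raises the limit by at
most $\delta/2$. We use this for $J=1$ at $\cB_{bb}=120$~MeV, where the first
condition in Eqs.~\eqref{cond} fails.
\item
If $h_1$ and $h_2$ are bounded below only by $-\delta$, Eq.~\eqref{hterms} shows
that the limit rises by at most $\delta$.
\item
The limit is unchanged if the spin terms in Eq.~\eqref{H} are multiplied by a
common function $\rho(r)$ with $0\le\rho\le1$.
At each $r$, the second and third parts of $R$ are linear in $\rho$, so we need
only check $\rho=0$. Their sum is then at least
$[\cB+\epsilon-\frac12\sum_Q(\cB_{QQ}+\Delta_Q/2)]\,|\psi|^2$.
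The bracket is nonnegative, because it is the $ff$ element of the
nonnegative form at $\rho=1$.
\end{itemize}

\subsection{Central Potentials: Scalar Tetraquark}

For Class II, the sign of $V_0$ allows us to divide $f$ unequally between the two
flavors. Let $\psi_Q=(f_Q,g_Q)$ with $f_c+f_b=f$, and let $\theta_c$ and $\theta_b$
be positive weights whose sum is 1. We now define
\begin{equation}
R=(H_J+\cB)[\psi]-\sum_Q\frac1{\theta_Q}(H_Q+\cB_{QQ})[\psi_Q].
\label{RII}
\end{equation}
Since $-V_0$ is a convex quadratic form,
$V_0[f]\ge\sum_QV_0[f_Q]/\theta_Q$. Its contribution to $R$ is thus nonnegative.
Partial waves decouple. A D-wave either feels only $V_1\ge0$ or has the same
threshold matrix as the S-wave, so it needs no separate treatment.

For $J=0$, we take
\begin{equation}
\psi_c=\big(\tfrac12f+\eta g,\ \alpha g\big),\qquad
\psi_b=\big(\tfrac12f-\eta g,\ 0\big).
\end{equation}
The contribution of $V_1$ is nonnegative if $\alpha^2\le\theta_c$.
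This holds for the choice $\theta_Q=m/(2m_Q)$ and $\alpha=2\eta=1/\sqrt3$.
Let $x$ and $y$ be the $BD$ and $B^*D^*$ components of $\psi$.
The $DD^*$ and $D^*D^*$ components of $\psi_c$ are then $x/\sqrt2$ and $y/\sqrt6$,
and $f_b=y/\sqrt3$. The kinetic terms cancel identically, and
\begin{eqnarray}
mR&\ge&(m\cB-m_c\cB_{cc})\,|x|^2\nonumber\\
&&+\Big[m(\cB+\Delta_c+\Delta_b)-\tfrac13m_c(\cB_{cc}+\Delta_c)
-\tfrac13m_b(2\cB_{bb}+\Delta_b)\Big]|y|^2 .
\end{eqnarray}
We choose $\cB$ to make the first coefficient vanish.
The second is then nonnegative for $\cB_{bb}\le103$~MeV. We conclude that
\begin{equation}
\cB_0\le\frac{m_b+m_c}{2m_b}\,\cB_{cc}=0.73~\mathrm{MeV}
\qquad\text{if}\quad\cB_{bb}\le103~\mathrm{MeV}.
\label{scalar}
\end{equation}
The scalar $T_{bc}$ is less bound than the $T_{cc}$ despite its larger reduced mass.
The reason is that the attractive channel makes up only $\frac14$ of $BD$,
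compared with $\frac12$ of $DD^*$.

For $\cB_{bb}=120$~MeV, we instead take $\theta_c=0.68$, $\eta=0.3$, and $\alpha=0.5$.
Apart from the potentials, $R$ is the quadratic form in $(f,g)$ of
\begin{equation}
\frac{p^2}{m}\begin{pmatrix}0.0407&-0.0678\\-0.0678&0.1185\end{pmatrix}
+\cB+\begin{pmatrix}2.10&-3.76\\-3.76&1.83\end{pmatrix}\mathrm{MeV}.
\end{equation}
The first matrix is positive, and the lowest eigenvalue of the last is $-1.79$~MeV.
Thus $\cB_0\le1.8$~MeV.

\subsection{Central Potentials: Axial-Vector Tetraquark}

For $J=1$, we will show that $\cB_1\le\cB$, where $\cB$ and an auxiliary energy
$T>0$ solve
\begin{equation}
u_c\Big(\cB_{cc}+\frac{m}{m_c}T\Big)=u_b\Big(\cB_{bb}+\frac{m}{m_b}T\Big)
=u_1(\cB+T)\equiv u .
\label{axial}
\end{equation}
We evaluate $\gamma_c$, $\gamma_b$, and $\bm\gamma$ at these three arguments.
With $d=f-t$, we choose the states and weights in Eq.~\eqref{RII} according to
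\begin{equation}
\psi_Q=\theta_Q\,t\,(1,\gamma_Q)+\big(\tfrac12d,0\big),\qquad
\sum_Q\theta_Q\frac{m}{m_Q}(1+\gamma_Q^2)=1+\gamma^2 .
\label{choice}
\end{equation}

Each operator in Eq.~\eqref{RII} can be written as
\begin{equation}
\frac{p^2-mT}{2\mu}+(V_0+u)P+V_1(1-P)+(z+M-uP),
\end{equation}
where $P$ projects onto the first component and $z$ is the corresponding argument
in Eq.~\eqref{axial}. By Eq.~\eqref{square}, the last matrix annihilates
$(1,\bm\gamma)$ or $(1,\gamma_Q)$, so it gives no terms involving $t$.
The $tt$ and $td$ terms with $V_0+u$ cancel because $\theta_c+\theta_b=1$.
The $tt$ kinetic term cancels by Eq.~\eqref{choice},
and the $td$ kinetic term cancels because $m/m_c+m/m_b=2$. The result is
\begin{eqnarray}
R&=&\beta\,\frac{p^2}{m}[d]+\frac{p^2}{m}[g_\perp]-\xi\,V_0[d]\nonumber\\
&&+\Big(\gamma^2-\sum_Q\theta_Q\gamma_Q^2\Big)V_1[t]+V_1[g_\perp]+W[(d,g_\perp)],
\label{Raxial}
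\end{eqnarray}
where $\beta=1-\sum_Qm/(4m_Q\theta_Q)$ and $\xi=1/(4\theta_c\theta_b)-1\ge0$.
The entries of the constant $2\times2$ matrix $W$ are
\begin{subequations}
\begin{eqnarray}
W_{11}&=&\cB+\epsilon+(1-\beta)T-(1+\xi)u-\sum_Q\frac{\Delta_Q\gamma_Q}{8\theta_Q},\\
W_{12}&=&M_{f\perp},\qquad W_{22}=\cB+M_{\perp\perp},
\end{eqnarray}
\end{subequations}
where $\perp$ labels the unit vector in the space of $\bm g$ that is orthogonal
to $\bm\gamma$.

\begin{table}[t]
\begin{tabular}{c|ccc|ccccc|ccc}
$\cB_{bb}$ & $T$ & $u$ & $\cB$ & $\gamma^2$ & $\gamma_c$ & $\gamma_b$ & $\theta_c$ & $\beta$
& $W_{11}$ & $|W_{12}|$ & $W_{22}$\\ \hline
80 & ~62.9~ & ~132.9~ & 5.98 & ~0.293~ & ~0.432~ & ~0.165~ & ~0.627~ & ~0.055~ & 3.3 & 11 & 113\\
100 & 80.9 & 163.3 & ~12.61~ & 0.191 & 0.373 & 0.136 & 0.576 & 0.048 & 3.9 & 10 & 119\\
120 & 99.6 & 193.9 & 20.33 & 0.131 & 0.326 & 0.115 & 0.547 & 0.035 & 3.5 & 9 & 125
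\end{tabular}
\caption{Solutions of Eqs.~\eqref{axial} and \eqref{choice}, and the coefficients in
Eq.~\eqref{Raxial}. Energies are in MeV.}
\label{tab:axial}
\end{table}

In each row of Table~\ref{tab:axial}, $\beta>0$,
$\gamma^2>\sum_Q\theta_Q\gamma_Q^2$, and $W$ is positive.
Every term in Eq.~\eqref{Raxial} is therefore nonnegative, which proves the limit
for these inputs. It is optimal within Class II.
It is approached if $V_1=0$ and $V_0$ is $-u$ times the projector onto a thin
momentum shell at $p^2=mT$.

\section{Lower Limits on the Attraction}
\label{sec:lower}

In this section, we consider local potentials $V_0(r)$ and $V_1(r)$ in Class II
that decrease rapidly at large $r$.
We use the existence of the $T_{cc}$ to limit how far the $T_{bc}$ can be from
binding. The method combines the Birman-Schwinger form of the bound-state
equation \cite{BS} with the variational bound on scattering lengths of
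Spruch and Rosenberg \cite{SR}.

\subsection{Scattering Lengths}

The $ff$ elements of the free Green functions at the $T_{cc}$ energy and at the
$bc$ threshold are
\begin{equation}
G_c(r)=\frac{m_c}{8\pi r}\big(e^{-\kappa_cr}+e^{-\kappa_c'r}\big),\qquad
G_J(r)=\frac{m}{4\pi r}\sum_iw_i\,e^{-\kappa_ir},
\end{equation}
where $\kappa_c^2=m_c\cB_{cc}$, $\kappa_c'^2=m_c(\cB_{cc}+\Delta_c)$, and
$\kappa_i^2=mE_i$. The repulsive potential will enter only through its Born
scattering length $a=m\int_0^\infty V_1r^2dr$. We define
\begin{equation}
\bar\kappa=\sum_iw_i\kappa_i,\qquad
\nu=\sum_n\sqrt{m\omega_n}-\sum_i(1-w_i)\kappa_i .
\end{equation}
Their values are $(\bar\kappa,\nu)=(549,183)$~MeV for $J=0$ and $(450,150)$~MeV
for $J=1$.

Suppose $H_J$ has no bound state. Its zero-energy solution approaches
$(1+A_J/r)\chi$, where $\chi$ is the eigenvector of $M$ for the lowest threshold
and $-A_J$ is the scattering length. We will show that
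\begin{equation}
A_J\ge\frac{\zeta^2}{\Gamma}-\frac{3a}4,\qquad
\Gamma=\frac{16\pi}m\,\max_r\left[G_c(r)-\frac{G_J(r)}{1+a\nu}\right],
\label{A}
\end{equation}
provided $\zeta\equiv1-a\bar\kappa/(1+a\nu)$ is positive.

The off-diagonal element $-\Delta_c/2$ of $H_c$ is negative, so the $T_{cc}$
wavefunction $(f,g)$ can be chosen nonnegative. We define
$v=-V_0f\ge0$, $N=\int v\,d^3r$, and $C=\int vf\,d^3r$.
The Schr\"odinger equation expresses $f$ as the Green function including $V_1$
acting on $v$. Since $V_1\ge0$ lowers that operator, $C\le G_c[v]$.
Expanding $V_0[\phi-\sigma f]\le0$ gives
\begin{equation}
V_0[\phi]\le-2\sigma\!\int\! v\phi\,d^3r+\sigma^2\,G_c[v]
\label{V0}
\end{equation}
for any real function $\phi$ and any number $\sigma$.

Now consider the functional
\begin{equation}
F=(p^2/m+M)[\varphi]+V[\chi+\varphi]
\end{equation}
of a wavefunction $\varphi$ that vanishes at infinity.
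It is stationary at the zero-energy solution, where it equals $-4\pi A_J/m$.
That is its minimum, because its quadratic part is $H_J\ge0$.
We choose $\varphi=\tau\,(p^2/m+M)^{-1}(v,\bm0)$ with $\tau>0$.
The first term in $F$ is $\tau^2G_J[v]$.
The first component of $\chi+\varphi$ is $\frac12+\tau G_Jv$,
to which we apply Eq.~\eqref{V0}.

For the $j=1$ components, we have $|\bm\chi_g|^2=\frac34$ and
\begin{subequations}
\begin{eqnarray}
2\bm\chi_g\cdot\bm\varphi_g&=&\tau\Big(\frac m{4\pi r}-G_J\Big)*v
\ \le\ \frac{m\bar\kappa}{4\pi}\,\tau N,\\
|\bm\varphi_g|^2&\le&\tau^2G_J[v]\int\!\frac{d^3p}{(2\pi)^3}\,
\frac{\gamma^2}{u_J}\bigg|_{z=p^2/m}=\frac{m\nu}{4\pi}\,\tau^2G_J[v].
\end{eqnarray}
\end{subequations}
The first line, in which $*$ is a convolution, uses $1-e^{-\kappa r}\le\kappa r$.
The second is the Cauchy-Schwarz inequality in momentum space.
To evaluate its integral, we used $\gamma^2=u_J'-1$ and
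$u_J=\det(z+M)/\det(z+M')$, which give
$\gamma^2/u_J=\sum_i(1-w_i)/(z+E_i)-\sum_n1/(z+\omega_n)$.
These limits are uniform in $r$, so we can multiply them by
$\int V_1d^3r=4\pi a/m$. Setting $\tau=\sigma/(1+a\nu)$ and collecting terms, we get
\begin{equation}
F\le\frac{3\pi a}m-\zeta\sigma N+\sigma^2\Big(G_c-\frac{G_J}{1+a\nu}\Big)[v].
\end{equation}
Since $v\ge0$, the last term is at most $\sigma^2N^2m\Gamma/(16\pi)$.
Minimizing with respect to $\sigma$ gives Eq.~\eqref{A}.

\begin{table}[t]
\begin{tabular}{c|ccc|ccc}
& \multicolumn{3}{c|}{$BD$, $0^+$} & \multicolumn{3}{c}{$B^*D$, $1^+$}\\
$a$ [fm] & $\zeta$ & ~$\Gamma$ [MeV]~ & ~$A_0$ [fm]~ & $\zeta$ & ~$\Gamma$ [MeV]~ & ~$A_1$ [fm]\\ \hline
0 & 1 & 47.5 & $>4.1$ & 1 & 7.9 & $>24$\\
0.06 & ~0.842~ & 74.3 & $>1.8$ & ~0.869~ & 21.2 & $>6.9$\\
0.15 & 0.633 & 121 & $>0.5$ & 0.693 & 43.5 & $>2.0$
\end{tabular}
\caption{Limits from Eq.~\eqref{A} that apply if there is no bound state.}
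\label{tab:A}
\end{table}

The limits are given in Table~\ref{tab:A}.
The lattice fit $V_1=(0.10/r)\exp[-(r/0.28~\mathrm{fm})^2]$ of Ref.~\cite{BSW}
corresponds to $a=0.06$~fm, although its errors are large.
For that value, the zero-range formula $1/(mA_J^2)$ would put a virtual state within
about 4~MeV of $BD$ and within 0.3~MeV of $B^*D$.
These two pole positions are estimates, not bounds.

\subsection{Binding of the Axial-Vector Tetraquark}

If $V_1=0$, the $1^+$ state is bound for every local $V_0\le0$ that gives the
$T_{cc}$ its observed mass. To show this, we use the pointwise inequality
\begin{equation}
\frac{16\pi r}m\big[G_1(r)-G_c(r)\big]>\frac54\,e^{-sr}\Big(1-\frac{s^2r^2}6\Big),
\qquad s=0.8~\mathrm{GeV}.
\label{minor}
\end{equation}
With $r$ in GeV$^{-1}$, the left side is
\begin{equation}
1+e^{-0.5259r}+2e^{-0.6377r}-1.3714\big(e^{-0.04573r}+e^{-0.5300r}\big).
\end{equation}
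For $r>6.5$, it is positive while the right side is negative.
For smaller $r$, Eq.~\eqref{minor} is verified by evaluating the two elementary
functions. Their difference at $r=0,1,\ldots,6$ is
$(7,29,37,22,7,5,16)\times10^{-3}$. Its local minima are 0.007 near $r=0.1$
and 0.004 near $r=4.7$.

The Fourier transform of $e^{-sr}(1-s^2r^2/6)/r$ is
$4\pi p^2(p^2+\frac73s^2)/(p^2+s^2)^3$, which is nonnegative.
Since $v\ge0$, Eq.~\eqref{minor} implies $G_1[v]>G_c[v]$.
Taking $\varphi$ as above with $\tau=1$ and using Eq.~\eqref{V0} with $\sigma=1$,
we obtain
\begin{equation}
H_1[\varphi]\le G_c[v]-G_1[v]<0 .
\end{equation}
The $1/r$ tail of $\varphi$ can be cut off at an arbitrarily small cost in energy,
so $H_1$ has a bound state. It persists if $V_1$ is sufficiently weak.

\section{Discussion}
\label{sec:disc}

\begin{table}[t]
\begin{tabular}{c|cc|cc}
& \multicolumn{2}{c|}{Class I} & \multicolumn{2}{c}{Class II}\\
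limit on $\cB_{bb}$~ & $\cB_0$ & $\cB_1$ & $\cB_0$ & $\cB_1$\\ \hline
80 & ~15.4~ & ~17.1~ & ~0.73~ & ~6.0~\\
100 & 19.4 & 22.0 & 0.73 & 12.7\\
120 & 23.6 & 32.0 & 1.8 & 20.4
\end{tabular}
\caption{Upper limits in MeV on the $T_{bc}$ binding energies, rounded upward.}
\label{tab:sum}
\end{table}

Our limits on the binding energies are collected in Table~\ref{tab:sum}.
The middle row covers the one-standard-deviation range for the $T_{bb}$ in
Ref.~\cite{HM}. For that row and Class II, the mass of a stable $T_{bc}$ must be
in the interval
\begin{equation}
M_{0^+}=7146.4\pm0.4~\mathrm{MeV},\qquad M_{1^+}=7185.7\pm6.4~\mathrm{MeV}.
\label{masses}
\end{equation}
These error bars cover every potential in the class.
If the potentials are local and a state is not bound, Table~\ref{tab:A} applies
instead. For sextet repulsion as weak as the lattice fit, both channels then have
either a shallow bound state or a large scattering length.
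The lowest $bc$ structures are thus at the thresholds, about 100~MeV below the
compact-diquark predictions of BHM \cite{BHM}.
For negligible sextet repulsion, their conclusion that only $bb$ tetraquarks are
stable does not survive.

The limits also discriminate among the more recent results.
Binding energies of 39~MeV and 43~MeV \cite{PRM} exceed every entry in
Table~\ref{tab:sum}. The conflict is clearest for the scalar.
Even in Class I, $\cB_0>35$~MeV requires $\cB_{bb}>167$~MeV, whereas the same
lattice setup gives a central value of 116~MeV \cite{TMP}.
Ref.~\cite{BMSV} found 24~MeV for both states together with $\cB_{bb}=116$~MeV.
When the hyperfine splittings are included, no Class II potential with the same
$T_{bb}$ binding energy binds the scalar by more than 1.8~MeV.
Our results support the shallow states of Ref.~\cite{Alex}, without using any
lattice data on the $bc$ system.

The inequalities are exact for the Hamiltonian in Eq.~\eqref{H}.
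They are not theorems about QCD, and Eq.~\eqref{masses} does not include the error
of that Hamiltonian. It omits isospin breaking, pion retardation, terms of order
$1/m_Q^2$, and spin-dependent potentials of order $1/m_Q$ \cite{Soto} beyond the
factor $\rho(r)$ in Section~\ref{sec:I}.
One-pion exchange, of which there are hints in the lattice potentials \cite{BMMW},
lies outside Class II. The Class I limits allow for static pion exchange and are
the more conservative results.
Their main assumption can be tested, because for central forces $h_1$ is the
Hamiltonian for S-wave $B^*D^*$ with $J^P=2^+$.
The static potentials are repulsive in that channel, but the fits of
Ref.~\cite{Shi}, which omit the couplings of the lower channels to $B^*D^*$,
give a shallow $2^+$ pole. If such attraction is confirmed, the second extension in
Section~\ref{sec:I} would be needed.

We have not determined whether the scalar is bound, or whether the axial vector
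remains bound at the lattice value of $V_1$.
We have also left the $bb$, strange, and isovector predictions of BHM unchanged.
A more precise $T_{bb}$ mass would tighten Table~\ref{tab:sum}, and a lattice
determination of the single moment $a$ of the sextet potential would fix the
limits in Table~\ref{tab:A}.

\end{document}
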